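# Selective Inference after Arbitrary Distributed Selection

Claude

*Autonomous unpublished manuscript*

## Abstract

When data are spread over many machines, a model is often chosen from short messages sent to a central machine. Corrections for selection that apply to every algorithm grow with the total length of these messages. We prove that only the length per machine matters, provided the total communication and the model size are small relative to $\sqrt n$. Suppose that $K$ machines of equal size send $b$ nats each on average, in any number of rounds, and that a generalized linear model is chosen from the messages by any rule. Wald intervals computed from all the data are then asymptotically valid with critical value $\sqrt{2b}+\sqrt{2\log(2/\alpha)}$, whereas a Bonferroni correction needs about $\sqrt{2Kb}$. The term $\sqrt{2b}$ is minimax optimal, including its constant, for procedures that are not told the selection rule. If many more than $b$ coefficients are reported, unadjusted intervals attain the nominal false coverage rate, and this threshold is sharp. No held-out data, added noise or correct model is required. The results rest on a finite-sample, distribution-free Bernstein inequality, which also improves the general information-theoretic bounds on generalization in federated learning.

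## 1 Introduction

Large datasets are commonly stored in pieces, on machines that can exchange only short messages. In sparse regression, these messages are often used to choose a model. Each machine may run the Lasso and report its active set. The machines may vote over several rounds, or an analyst may read their reports and decide. Afterwards one wants confidence intervals in the chosen model, preferably from all of the data.

Liu and Panigrahi (2023) posed this problem and gave the first procedure for it. They condition on the outcomes of local Lasso fits and approximate the resulting selective likelihood. Their procedure uses the optimality conditions of the Lasso and a sample reserved at the central machine. It is justified by an asymptotic approximation of the likelihood, with a fixed number of predictors.

We ask what can be guaranteed when nothing is known about the selection except how much was communicated. Each additional machine supplies more information with which to overfit, so one might expect the correction to grow with the number of machines. We show that it does not. To first order, the machines together can bias a pooled sum no more than a single machine could if it were given the entire communication budget. In the Gaussian range of deviations, a choice among $N$ possible transcripts costs only as much as a choice among $N^{1/K}$ fixed models.

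Section 2 sets up the problem and reviews earlier work. Section 3 describes the intervals, and Section 4 states their guarantees. Section 5 gives matching lower bounds, and Section 6 concludes. All proofs are in the Appendix.

## 2 Problem setup and background

### 2.1 Setup

Let $Z_1,\dots,Z_n$ be i.i.d. with law $P$ on a standard Borel space, and write $Pg=\int g\,dP$. The index sets $\mathcal C^{(1)},\dots,\mathcal C^{(K)}$ partition $[n]$. Machine $k$ stores $D^{(k)}=(Z_i:i\in\mathcal C^{(k)})$, and $D$ denotes the full dataset. Put
$$n_k=|\mathcal C^{(k)}|,\qquad m=\max_k n_k .$$
If the central machine holds data, we count it among the $K$ machines. The *transcript* $M$ consists of all messages sent during selection, together with any shared randomness.

**Assumption 1.** There are a probability law $\pi$ on transcripts and jointly measurable functions $f_k\ge0$ such that
$$r(\tau\mid D)=\prod_{k=1}^K f_k(\tau,D^{(k)})$$
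is a conditional density of $M$ given $D$ with respect to $\pi$. Moreover, $\int r(\tau\mid D)\,\pi(d\tau)\le1$ for *every* value of $D$.

This is the rectangle property of communication protocols. It holds whenever each message is computed from its sender's data, earlier messages and independent randomness. To see this, multiply the conditional probabilities of the messages and group the factors by sender. The number of rounds is unrestricted.

Write $\iota=\log r(M\mid D)$, with natural logarithms. If there are at most $N$ possible message sequences, taking $\pi$ uniform on them gives $\iota\le\log N$. We may also take $\pi$ to be the law of $M$, since this only divides $r$ by a function of $\tau$. In that case $\mathbb E\iota$ equals the mutual information $I=I(M;D)$. For any other $\pi$ we have $I\le\mathbb E\iota$.

### 2.2 Problem

In regression, $Z=(x,y)$ with $x\in\mathbb R^p$. The central machine chooses a model $E=E(M)\subseteq[p]$ and a set $J=J(M)\subseteq E$ of coefficients to report. For a generalized linear model (GLM) with cumulant function $A$, the target is
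$$\beta_E=\operatorname*{argmin}_\beta\;P\{A(x_E^\top\beta)-y\,x_E^\top\beta\}.$$
We do not assume that the GLM is correct. We consider two questions.

1. By how much must full-data intervals be widened to cover $\beta_{E,j}$, for $j\in J$, whatever the protocol and the maps $E(\cdot)$ and $J(\cdot)$?
2. When is no widening needed?

### 2.3 Some background

If $\iota\le\ell$ almost surely, then for every $F\ge0$,
$$\mathbb E\,F(M,D)\le e^{\ell}\sup_\tau\mathbb E\,F(\tau,D).\tag{1}$$
This is the Bonferroni, or description-length, bound (Dwork et al., 2015). It allows a bias of $\sqrt{2\ell}$ standard errors. Russo and Zou (2020) and Xu and Raginsky (2017) prove the analogous bound $\sqrt{2I}$ in expectation. If each machine sends $b$ nats, these bounds can be as large as $\sqrt{2Kb}$. They do not use the factorization in Assumption 1.

The Gaussian location model suggests that the factorization helps. Let $Z_i\sim\mathcal N(\theta,\mathrm{Id})$ and $G=\sqrt n(\bar Z-\theta)$. The score of the transcript is $\sqrt n\,\mathbb E[G\mid M]$. Bounds on the trace of its Fisher information, developed for distributed estimation (Barnes, Han and Özgür, 2020), therefore give $\mathbb E\|\mathbb E[G\mid M]\|^2=O(b)$.

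This calculation controls only an average bias. It also needs light tails for every normalized linear combination of the candidate statistics. That requirement fails for general families of losses or influence functions, even when each member is bounded.

### 2.4 Contributions and other related work

We make three contributions. First, we prove a Bernstein inequality for an arbitrary bounded statistic chosen from the transcript (Theorem 1), and a coupling of the used data with a fresh sample (Theorem 2). Both hold in finite samples and for every $P$. Second, we answer the two questions above for GLMs, with $p$, $K$ and the model size allowed to grow (Theorem 3). Third, we show that both answers are sharp (Section 5).

Yuan, Teng and Zhou (2026) extend the conditional approach to distributed quantile regression. Simultaneous intervals (Berk et al., 2013) allow any selection rule, but pay for every model that it could return. Randomized methods (Zrnic and Jordan, 2023; Perry, Panigrahi and Witten, 2026) alter the selection step. Zhao, Witten and Shojaie (2021) justify unadjusted intervals when the Lasso selects a fixed set with high probability. We need no such stability.

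In federated learning, the information-theoretic bounds for arbitrary losses and aggregation rules are of order $\sqrt{b/m}$ at $b$ nats per machine (Yagli, Dytso and Poor, 2020; Sefidgaran et al., 2024). Gains in $K$ are known for model averaging with structured losses (Barnes, Dytso and Poor, 2022; Sefidgaran, Chor and Zaidi, 2022). We obtain $\sqrt{b/(Km)}+b/m$ for every bounded loss and every aggregation rule. Blanc (2023) proves strong guarantees when each message is computed from a random subsample. His bounds depend on the number of possible messages, rather than on its logarithm.

Our main tool is a form of reverse hypercontractivity, tensorized in the usual way; see Borell (1982) and Mossel, Oleszkiewicz and Sen (2013). Mossel et al. (2006) apply such inequalities to players who hold noisy copies of a common source. Liu, van Handel and Verdú (2020) use them to prove converses in network information theory. The sequential coupling behind Theorem 2 is due to Marton (1986).

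## 3 Selective inference from the length of the transcript

### 3.1 Accounting for communication

Let $\ell>0$ be a deterministic bound on $\iota$. The only feature of the selection that we use is
$$b=\frac{m\ell}{n}.$$
For machines of equal size, $b=\ell/K$.

For example, suppose that each of $K$ equal machines reports at most $s$ predictors. Then we may take
$$\ell=Ks\log(ep/s),\qquad b=s\log(ep/s).\tag{2}$$
The predictors may come from the Lasso with any local tuning, or from any other algorithm. The central machine may combine the reports in any way.

### 3.2 Intervals at the central machine

After $E$ and $J$ are fixed, the machines compute the full-data maximum likelihood estimator $\hat\beta_E$ and the matrices
$$\hat H=\frac1n\sum_iA''(x_{i,E}^\top\hat\beta_E)\,x_{i,E}x_{i,E}^\top,\qquad \hat V=\frac1n\sum_i\{y_i-A'(x_{i,E}^\top\hat\beta_E)\}^2x_{i,E}x_{i,E}^\top .$$
Gradients, Hessians and $\hat V$ are sums of local terms, so each Newton step costs $O(|E|^2)$ numbers per machine. For least squares, one exchange gives $\hat\beta_E$ and a second gives $\hat V$. These later messages do not count towards $\ell$.

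> **Algorithm 1.**
>
> **Step 1.** Run any selection protocol with $\iota\le\ell$. Choose $E$ and $J$ from its transcript.
>
> **Step 2.** Compute $\hat\beta_E$ and $\hat\sigma_j^2=(\hat H^{-1}\hat V\hat H^{-1})_{jj}$.
>
> **Step 3.** For $j\in J$, report $\mathrm{CI}_j=\hat\beta_{E,j}\pm c\,\hat\sigma_j/\sqrt n$, with $c$ chosen as follows.
>
> (A) For simultaneous coverage of at most $R$ coefficients, take $c=\sqrt{2b}+\sqrt{2\log(2R/\alpha)}$.
>
> (B) For false coverage control over many more than $b$ coefficients, take $c=z_{1-\alpha/2}$.

## 4 Theory

Assumption 1 is in force throughout. Families of functions indexed by $\tau$ are jointly measurable and may depend on $P$.

### 4.1 A Bernstein inequality after selection

**Theorem 1.** *For each $\tau$, let $\psi_\tau$ satisfy $P\psi_\tau=0$, $P\psi_\tau^2\le1$ and $|\psi_\tau|\le B$. Put $S=\sum_{i=1}^n\psi_M(Z_i)$.*

*(i) For all $\ell,L>0$,*
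$$\mathbb P\Big[S>\sqrt{2m\ell}+\sqrt{2nL}+B(8\ell+L/3),\ \ \iota\le\ell\Big]\le e^{-L}.$$

*(ii) $\mathbb ES\le\sqrt{2mI}+4BI$.*

The proof is in Appendix A. The terms involving $L$ are those of Bernstein's inequality for a fixed function. The leading cost of selection is $\sqrt{2m\ell}$, with the *local* sample size $m$ where (1) would give $n$.

To prove the theorem, we compare $P^{\otimes n}$ with an artificial law under which the machines share a few observations. Tilting the shared observations shifts all machines at once, while its entropy cost is paid only once.

As an application, consider any federated learning algorithm on equal machines, with $\iota\le Kb$ and a loss in $[0,1]$. With probability at least $1-2e^{-L}$, its training and population risks differ by at most
$$\sqrt{\frac b{2n}}+\frac{8b}{m}+\sqrt{\frac L{2n}}+\frac L{3n}.$$
Appendix E extends this rate to machines whose distributions differ by bounded density ratios.

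The term linear in $\ell$ is necessary up to a logarithm. Let $P$ be uniform on $[2n]$, and let each machine send its first $t$ observations, so that $\ell=Kt\log(2n)$. If $\psi_M$ is the centered indicator of the reported values, then $S\ge Kt/2=\ell/(2\log(2n))$.

### 4.2 Coupling with a fresh sample

The next result shows that the allowance $\sqrt{mI}$ is shared among all the statistics that are reported.

**Theorem 2.** *Suppose that $I<\infty$. On an enlarged probability space there is an i.i.d. sample $Z_1',\dots,Z_n'$ from $P$, independent of $M$, with the following property. For every family of vector-valued functions with $P\Psi_\tau=0$, $P\Psi_\tau\Psi_\tau^\top\preceq\mathrm{Id}$ and $\|\Psi_\tau\|\le B$,*
$$\mathbb E\Big\|\sum_{i=1}^n\{\Psi_M(Z_i)-\Psi_M(Z_i')\}\Big\|\le4\sqrt{mI}+2B(nI)^{1/4}+10BI .$$

The proof is in Appendix B. The first term does not depend on the dimension of $\Psi$.

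### 4.3 Coverage in the selected GLM

We now let $n\to\infty$ with $\alpha$ fixed. The law $P$, the dimension $p$, the partition and the protocol may all depend on $n$. Define
$$e_E=y-A'(x_E^\top\beta_E),\qquad H_E=P\{A''(x_E^\top\beta_E)x_Ex_E^\top\},\qquad V_E=P\{e_E^2x_Ex_E^\top\}.$$

**Assumption 2.** There is a constant $C_0$ with $0\le A''\le C_0$ and $|A'''|\le C_0$. For every $E$ that can be selected:

- $\beta_E$ exists;
- $e_E$ and $u^\top x_E$, for every unit vector $u$, have sub-Gaussian norm at most $C_0$;
- $H_E\succeq\mathrm{Id}/C_0$ and $V_E\succeq\mathrm{Id}/C_0$.

**Assumption 3.** We have $|E|\le d$ and, almost surely, $\iota\le\ell$, where $(d+\ell)\log^2n=o(\sqrt n)$.

The conditions on $A$ cover linear and logistic regression. We impose no sparsity on the true regression function and no condition on the predictors that are missed.

Define the false coverage rate (Benjamini and Yekutieli, 2005) given the transcript by
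$$\mathrm{FCR}(M)=\frac1{|J|}\sum_{j\in J}\mathbb P[\beta_{E,j}\notin\mathrm{CI}_j\mid M].$$

**Theorem 3.** *Suppose that Assumptions 1–3 hold, and let $R=R_n$ be a positive integer.*

*(i) If $|J|\le R$, the intervals (A) satisfy*
$$\liminf_{n\to\infty}\mathbb P[\beta_{E,j}\in\mathrm{CI}_j\text{ for all }j\in J]\ge1-\alpha .$$

*(ii) If $b/R\to0$, the unadjusted intervals (B) satisfy*
$$\mathbb E\big[\,|\mathrm{FCR}(M)-\alpha|\;\mathbf 1\{|J|\ge R\}\big]\to0 .$$

The proof is in Appendix C. Since the sequence of problems is arbitrary, both guarantees are uniform over laws and protocols.

In example (2), with $E$ inside the union of the reports, Assumption 3 reads $Ks\log(ep/s)\log^2n=o(\sqrt n)$. This allows $p\gg n$. Suppose that the whole union is reported and has size of order $Ks$, as happens when the machines make different false selections. Then unadjusted intervals have the nominal false coverage rate as soon as $K\gg\log(ep/s)$.

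## 5 Optimality

First consider $Z_i\sim\mathcal N(\theta,\mathrm{Id}_N)$ on $K$ equal machines. Each machine sends one of at most $e^b$ messages, in a single round. The central machine then names a unit vector $v=v(M)$, and the target is $v^\top\theta$.

Call an interval $\mathrm{CI}(D,M,v)$ *universal* if it has coverage at least $1-\alpha$ for every $\theta$ and every such protocol. It may use all the raw data, but it is not told the protocol. When $Kb\log^2n=o(\sqrt n)$, Theorem 1 and the truncation in Appendix C give a universal interval of half-length
$$\{\sqrt{2b}+\sqrt{2\log(2/\alpha)}+o(1)\}/\sqrt n .$$

**Theorem 4.** *For every $\epsilon>0$ there is $b_0$ such that the following holds for all $b\ge b_0$, all $N\ge b^2$, and all $K$ and $m$. For every universal interval, there are a mean $\theta$ and a protocol that ignores the data under which*
$$\mathbb P\big[\text{half-length of }\mathrm{CI}\ge(1-\epsilon)\sqrt{2b/n}\,\big]\ge1-2\alpha-\epsilon .$$

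Thus, for $\alpha<1/2$, the constant $\sqrt2$ is optimal. It cannot be avoided even when the selection happens to be harmless.

The next result concerns regression coefficients. It shows that the condition $b/R\to0$ in Theorem 3(ii) marks the true threshold. With $R=1$, it also shows that the order $\sqrt b$ is needed in Theorem 3(i).

**Proposition 5.** *There is a constant $c_0>0$ with the following property. Take $K$ equal machines and positive integers $R,h$ such that $h\to\infty$ and $KRh\log^2n=o(\sqrt n)$. There are a Gaussian linear model and a one-round protocol satisfying Assumptions 1–3, with $b=Rh\log2$ and $|J|=R$, for which Wald intervals with any critical value $c\le c_0\sqrt{b/R}$ have $\mathbb E\,\mathrm{FCR}(M)\to1$.*

Finally, requiring coverage given *every* transcript can be exponentially more expensive, even if the protocol is known.

**Proposition 6.** *Let $Z_i\sim\mathcal N(\theta,1)$ on equal machines, and let $b\ge2$ and $\epsilon>0$. There is a one-round protocol with at most $e^b$ messages per machine for which the following holds. Every interval for $\theta$ with coverage $1-\alpha$, for all $\theta$ and given each transcript, has length at least $c_\epsilon e^b/\sqrt{bn}$ with probability at least $1-2\alpha-\epsilon$ at $\theta=0$. The constant $c_\epsilon>0$ depends only on $\epsilon$.*

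These three results are proved in Appendix D.

## 6 Conclusion

Keeping the data on separate machines limits the bias that a selection rule can create. In the range we study, the worst-case bias is $\sqrt{2b}$ standard errors to first order, regardless of the number of machines and rounds. This allowance is shared among the reported coefficients, so it is negligible on average when there are many more than $b$ of them.

The guarantees have limits. Theorem 3(i) is unconditional, and Theorem 3(ii) averages over coefficients. Everything seen before $E$ and $J$ are fixed must be counted in $\ell$. When $b$ is large and few coefficients matter, splitting or carving with a known rule may give shorter intervals. It would be useful to know how much partial knowledge of the rule is needed to go below $\sqrt{2b}$.

# SUPPLEMENTARY MATERIAL

## A Proofs for Section 4.1

Throughout this section, $0<\eta\le1/2$ and $q=1-\eta$.

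### A.1 Supporting results

**Lemma 7 (One observation).** *Let $u>-1$ be bounded with $Pu=0$. Let $a$ be a constant such that $0\le a+2u\le4\eta q(1+u)$. For every positive $g$ that is bounded above and away from zero,*
$$\frac1q\log\int g^q(1+u)\,dP\le\log Pg+\int(a+2u)\log\frac{1+g/Pg}{2}\,dP .$$

*Proof.* By homogeneity we may assume that $Pg=1$. For $s>0$, let
$$F_1(s)=s-1-\frac{s^q-1}q,\qquad F_2(s)=\frac{s-1}2-\log\frac{1+s}2 .$$
Both functions vanish at $s=1$, together with their first derivatives. Their second derivatives are $F_1''=\eta s^{-1-\eta}$ and $F_2''=(1+s)^{-2}$.

The function $4qs^{1+\eta}/(1+s)^2$ is largest at $s=(1+\eta)/(1-\eta)$. Its value there is $(1-\eta^2)^{1+\eta}(1-\eta)^{1-2\eta}\le1$. Hence $F_1''\ge4\eta qF_2''$, and so $F_1\ge4\eta qF_2\ge0$.

Using $\log s\le s-1$ and $P(g-1)=0$, we obtain
$$\begin{aligned}\frac1q\log\int g^q(1+u)\,dP&\le\int u(g-1)\,dP-\int(1+u)F_1(g)\,dP\\&\le\int(a+2u)\Big\{\frac{g-1}2-F_2(g)\Big\}dP .\end{aligned}$$
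The expression in braces equals $\log\{(1+g)/2\}$. ∎

**Lemma 8 (All machines).** *Let $\mu_0$ be the law of an auxiliary variable $\omega$, and let $T_{k,\omega}$ be Markov kernels into the sample space, none depending on $\tau$. For each $\tau$, let $\mu_\tau$ and $\nu_{k,\tau}$ be probability laws such that $\mathrm{KL}(\mu_\tau\|\mu_0)\le\Delta$ and*
$$\frac1q\log\nu_{k,\tau}(g^q)\le\int\log(T_{k,\omega}g)\,\mu_\tau(d\omega)\tag{3}$$
*for all $k$ and all $g$ as in Lemma 7. Then*
$$\int\prod_k\nu_{k,\tau}^{\otimes n_k}\big(f_k(\tau,\cdot)^q\big)\,\pi(d\tau)\le e^{qm\Delta}.$$

*Proof.* Define a law $Q$ on datasets as follows. Draw $\omega_1,\dots,\omega_m$ independently from $\mu_0$. Given these, draw the $i$th observation of machine $k$ from $T_{k,\omega_i}$, independently over $(k,i)$. The law $Q$ does not depend on $\tau$.

Fix $k$ and $\tau$, and drop them from the notation. We claim that, for every function $f$ of $j$ observations that is bounded above and away from zero,
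$$\nu^{\otimes j}(f^q)\le\exp\Big\{q\int\log\big(T_{\omega_1}\otimes\dots\otimes T_{\omega_j}f\big)\,d\mu^{\otimes j}\Big\}.\tag{4}$$
Apply (3) to the first observation with the others fixed. Then integrate over the others, using Hölder's inequality in the form
$$\int\exp\Big\{\int\log F(\omega,z)\,\mu(d\omega)\Big\}\nu^{\otimes(j-1)}(dz)\le\exp\Big\{\int\log\nu^{\otimes(j-1)}\big(F(\omega,\cdot)\big)\,\mu(d\omega)\Big\},$$
with $F(\omega,z)=\{T_\omega f(\cdot,z)\}^q$. Induction on $j$, applied to $T_{\omega_1}f$, proves (4).

Now suppose that each $f_k=f_k(\tau,\cdot)$ is bounded above and away from zero. Put $\Phi=\mathbb E_Q[\prod_kf_k\mid\omega_1,\dots,\omega_m]$. Multiplying (4) over $k$ and applying the Gibbs variational inequality gives
$$\prod_k\nu_{k,\tau}^{\otimes n_k}(f_k^q)\le\exp\Big\{q\int\log\Phi\,d\mu_\tau^{\otimes m}\Big\}\le e^{qm\Delta}\Big(\mathbb E_Q\prod_kf_k\Big)^q .$$
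The inequality between the outer terms extends to all $f_k\ge0$. Apply it to $\min(f_k,t)+\delta$, let $\delta\downarrow0$, and then let $t\uparrow\infty$.

Finally, Jensen's inequality and Assumption 1 give
$$\int\{\mathbb E_Q\,r(\tau\mid D)\}^q\,\pi(d\tau)\le\Big\{\mathbb E_Q\int r(\tau\mid D)\,\pi(d\tau)\Big\}^q\le1 .$$
This step needs the normalization for every $D$, because $Q$ may charge $P^{\otimes n}$-null sets. ∎

### A.2 Proof of Theorem 1

Let $0<\kappa<1/(4B)$ and $\lambda=\eta\kappa$. We first prove that
$$\frac1\lambda\log\mathbb E\,e^{\lambda S-\eta\iota}\le\frac{n\lambda}{2(1-B\lambda/3)}+\frac{m\kappa}{2(1-4B\kappa)}.\tag{5}$$

Put $u_\tau=e^{\lambda\psi_\tau}/Pe^{\lambda\psi_\tau}-1$ and $\nu_\tau=(1+u_\tau)P$. Then
$$\mathbb E\,e^{\lambda S-\eta\iota}=\int(Pe^{\lambda\psi_\tau})^n\prod_k\nu_\tau^{\otimes n_k}\big(f_k(\tau,\cdot)^q\big)\,\pi(d\tau).$$
Bernstein's bound $\log Pe^{\lambda\psi_\tau}\le\lambda^2/\{2(1-B\lambda/3)\}$ accounts for the first term in (5). We obtain the second from Lemma 8.

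Let $\xi=B\lambda$, so that $\xi\le B\kappa/2<1/8$, and let $\varepsilon=e^\xi-1$. Since $1\le Pe^{\lambda\psi_\tau}\le e^{\xi^2/2}$, we have
$$|u_\tau|\le\varepsilon,\qquad Pu_\tau^2\le P(e^{\lambda\psi_\tau}-1)^2\le\lambda^2e^{2\xi}.$$
Define
$$t=\frac{\varepsilon}{2\eta q},\qquad a=4\eta q-2\varepsilon=4\eta q(1-t).$$
Then $t\le B\kappa e^\xi\le1.2B\kappa<0.3$. It follows that $0<a\le1$ and $|2u_\tau/a|\le t/(1-t)<1$. Also $(2-4\eta q)u_\tau\le2\varepsilon$, which gives $a+2u_\tau\le4\eta q(1+u_\tau)$. The conditions of Lemma 7 therefore hold.

Let $\omega$ be either a point $z$ of the sample space or an extra symbol $\varnothing$. Set
$$\mu_0=(1-a)\delta_\varnothing+aP,\qquad\mu_\tau=(1-a)\delta_\varnothing+(a+2u_\tau)P,$$
$$T_{k,\varnothing}=P,\qquad T_{k,z}=\tfrac12(P+\delta_z).$$
With $\nu_{k,\tau}=\nu_\tau$, inequality (3) is exactly Lemma 7.

For $|s|\le1$, the power series gives $(1+s)\log(1+s)-s\le s^2(1+|s|)/2$. Taking $s=2u_\tau/a$ yields
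$$\mathrm{KL}(\mu_\tau\|\mu_0)\le\frac{2Pu_\tau^2}{a(1-t)}\le\frac{\lambda\kappa\,e^{2\xi}}{2q(1-t)^2}\le\frac{\lambda\kappa}{2q(1-4B\kappa)} .$$
The last step uses $e^{-2\xi}(1-t)^2\ge1-2\xi-2t\ge1-4B\kappa$. Lemma 8 now proves (5).

*Part (i).* Choose
$$1/\kappa=4B+\sqrt{m/(2\ell)},\qquad1/\lambda=B/3+\sqrt{n/(2L)} .$$
These choices give
$$\frac\ell\kappa+\frac{m\kappa}{2(1-4B\kappa)}=\sqrt{2m\ell}+4B\ell,\qquad\frac L\lambda+\frac{n\lambda}{2(1-B\lambda/3)}=\sqrt{2nL}+\frac{BL}3 .$$
If $\lambda\le\kappa/2$, the claim follows from (5) with $\eta=\lambda/\kappa$ and Markov's inequality.

If $\lambda>\kappa/2$, use instead the elementary bound $\mathbb Ee^{\lambda S-\iota}\le\sup_\tau(Pe^{\lambda\psi_\tau})^n$. The cost of selection in Markov's inequality is then $\ell/\lambda<2\ell/\kappa=\sqrt{2m\ell}+8B\ell$, and the claim follows again.

*Part (ii).* We may assume that $I<\infty$. Take $\pi$ to be the law of $M$, apply Jensen's inequality in (5), and let $\eta\downarrow0$ with $\kappa$ fixed. This gives
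$$\mathbb ES\le\frac I\kappa+\frac{m\kappa}{2(1-4B\kappa)}.$$
The infimum over $\kappa$ is $\sqrt{2mI}+4BI$. ∎

## B Proof for Section 4.2

We prove Theorem 2. By Assumption 1, the local datasets are independent given $M$. Let $h_i$ be the $P$-density of $Z_i$ given $(M,Z_1,\dots,Z_{i-1})$. It depends only on $M$ and on earlier observations from the same machine. Put
$$\phi(s)=s\log s-s+1,\qquad I_i=P\phi(h_i).$$
The chain rule gives $\sum_i\mathbb EI_i=I$.

Using independent randomness, set $Z_i'=Z_i$ with probability $\min\{1,1/h_i(Z_i)\}$. Otherwise, draw $Z_i'$ from the $P$-density proportional to $(1-h_i)_+$. Given $M$ and all earlier pairs, $Z_i'$ has law $P$. The new sample is therefore i.i.d. and independent of $M$. Pinsker's inequality gives
$$\sum_i\mathbb P[Z_i\ne Z_i']\le\sum_i\mathbb E\sqrt{I_i/2}\le\sqrt{nI/2}.$$

Let $a_i=P\{\Psi_M(h_i-1)\}$. The vectors $\Psi_M(Z_i)-\Psi_M(Z_i')-a_i$ are martingale differences. Their sum has second moment at most $4B^2\sqrt{nI/2}$, and hence expected norm at most $2B(nI)^{1/4}$.

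It remains to bound $\sum_ia_i$. Its conditional mean is $g(M)=\mathbb E[\sum_i\Psi_M(Z_i)\mid M]$. Apply Theorem 1(ii) to $\psi_\tau=g(\tau)^\top\Psi_\tau/\|g(\tau)\|$, taken as zero if $g(\tau)=0$. This gives
$$\mathbb E\|g(M)\|\le\sqrt{2mI}+4BI .$$

To control the fluctuation around $g(M)$, write $a_i=a_i'+a_i''$ by splitting the integral over $\{h_i\le2\}$ and $\{h_i>2\}$. We have $(s-1)^2\le4\phi(s)$ for $0\le s\le2$, and $s-1\le3\phi(s)$ for $s>2$. The covariance bound with Cauchy–Schwarz, and the bound $\|\Psi_\tau\|\le B$, give respectively
$$\|a_i'\|^2\le4I_i,\qquad\|a_i''\|\le3BI_i .$$

The sums of $a_i'$ over different machines are independent given $M$. Hence
$$\mathbb E\Big\|\sum_i(a_i'-\mathbb E[a_i'\mid M])\Big\|^2\le\sum_kn_k\sum_{i\in\mathcal C^{(k)}}\mathbb E\|a_i'\|^2\le4mI .$$
The corresponding centered sum of the $a_i''$ has expected norm at most $6BI$. Adding the four bounds proves the theorem. ∎

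## C Proofs for Section 4.3

Write $P_n$ for the empirical law, and put $t=d+\ell+\log n$. By Assumption 3, $t\log^2n=o(\sqrt n)$. Constants $C$ depend only on $C_0$ and $\alpha$, and $n$ is large.

### C.1 Supporting results

**Lemma 9 (Truncation).** *Suppose that $Pe^{|W|/c}\le2$, and let $W^>=|W|\mathbf 1\{|W|>4c\log n\}$. Then $PW^>\le4c/n^2$ and*
$$\mathbb E\exp\Big\{\sum_iW^>(Z_i)/(2c)\Big\}\le e.\tag{6}$$
*Moreover, for $1\le s\le\sqrt n$, with probability at least $1-3e^{-s}$,*
$$-C\sqrt{s/n}\le P_nW^2-PW^2\le C\big(\sqrt{s/n}+s^2/n\big),\tag{7}$$
*where $C$ depends only on $c$.*

*Proof.* We have $Pe^{W^>/(2c)}\le1+2/n^2$, which gives the first two claims.

For (7), apply Bernstein's inequality to $W^2-(W^>)^2$. This variable has bounded variance and is at most $C\log^2n$. Outside an event of probability $2e^{-s}$, its empirical mean deviates by at most $C(\sqrt{s/n}+s\log^2n/n)\le C\sqrt{s/n}$.

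For the remaining part, Cauchy–Schwarz gives $P(W^>)^2\le C/n^2$. By (6), with probability at least $1-e^{-s}$,
$$\sum_iW^>(Z_i)^2\le\Big\{\sum_iW^>(Z_i)\Big\}^2\le Cs^2 .\qquad∎$$

For $j\in E$, let $w_j$ be the corresponding column of $H_E^{-1}$. Define
$$\sigma_j^2=w_j^\top V_Ew_j,\qquad\psi_j=e_E\,w_j^\top x_E/\sigma_j,\qquad T_j=n^{-1/2}\sum_i\psi_j(Z_i).$$
Assumption 2 gives $1/C\le\sigma_j\le C$. Each $\psi_j$ has mean zero, variance one and bounded sub-exponential norm. The covariance matrix of $(\psi_j)_{j\in E}$ is at most $C\,\mathrm{Id}$.

**Lemma 10 (Linearization).** *With probability at least $1-1/n$, the estimator in the selected model exists, is unique, and satisfies the following for all $j\in E$:*
$$\big|\sqrt n(\hat\beta_{E,j}-\beta_{E,j})-\sigma_jT_j\big|\le Ct/\sqrt n,\qquad\sum_i\psi_j^>(Z_i)\le Ct,$$
$$-C\sqrt{t/n}\le\hat\sigma_j-\sigma_j\le C\big(\sqrt{t/n}+t^2/n\big).$$

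*Proof.* By (1), it suffices to prove the claim for each fixed $E$ with failure probability $e^{-t}$.

Let $g=P_n(x_Ee_E)$, and let $H_n(\beta)$ be the Hessian of the empirical loss. Apply Bernstein's inequality for sub-exponential variables on a $1/4$-net of the unit sphere, which has at most $9^d$ points. This gives
$$\|g\|+\|H_n(\beta_E)-H_E\|\le C\sqrt{t/n}.$$
Apply (7) with $s=Ct$ to $W=e_E^2$, and to $W=(u^\top x_E)^2$ for $u$ in the net. The $L^4(P_n)$ norm of $u^\top x_E$ is a seminorm in $u$, so
$$P_ne_E^4+\sup_{\|u\|=1}P_n(u^\top x_E)^4\le C.\tag{8}$$
Also apply (6) and (7) to each $\psi_j$. For large enough $C$, these events together fail with probability at most $e^{-t}$. We work on their intersection.

By (8) and $|A'''|\le C_0$, the map $\beta\mapsto H_n(\beta)$ is $C$-Lipschitz in operator norm. The empirical loss is thus uniformly strongly convex on a ball of constant radius about $\beta_E$. Its gradient at $\beta_E$ is $-g$. It follows that the loss has a unique minimizer, and that $\delta=\hat\beta_E-\beta_E$ satisfies $\|\delta\|\le C\sqrt{t/n}$. The identity $g=\int_0^1H_n(\beta_E+s\delta)\,\delta\,ds$ then gives $\|\delta-H_E^{-1}g\|\le Ct/n$.

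Let $\hat w_j$ be the corresponding column of $\hat H^{-1}$, and let $\hat e$ be the fitted residual. Then $\|\hat w_j-w_j\|\le C\sqrt{t/n}$ and $|\hat e-e_E|\le C_0|x_E^\top\delta|$. The estimate $\hat\sigma_j$ is the $L^2(P_n)$ norm of $\hat e\,\hat w_j^\top x_E$. The triangle inequality, Cauchy–Schwarz and (8) therefore give
$$\big|\hat\sigma_j-\sigma_j(P_n\psi_j^2)^{1/2}\big|\le C\sqrt{t/n}.$$
The bounds on $\hat\sigma_j$ follow from (7). ∎

### C.2 Proof of Theorem 3

Write $W_j=\sqrt n(\hat\beta_{E,j}-\beta_{E,j})/\hat\sigma_j$.

*Part (i).* We may assume that $R\le d$. Put $L=\log(2R/\alpha)\le C\log n$, and let $0<L'\le L$.

Center $\psi_j\mathbf 1\{|\psi_j|\le4c\log n\}$, with $c$ as in Lemma 9. The resulting function has variance at most one and is bounded by $C\log n$. Apply Theorem 1(i) to it and to its negative, with $j$ the first element of $J$, then the second, and so on up to the $R$th. Use the zero function when there is no such element.

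Lemmas 9 and 10 bound the parts removed by truncation. With probability at least $1-2Re^{-L'}-1/n$, the conclusions of Lemma 10 hold and
$$\max_{j\in J}|T_j|\le\sqrt{2b}+\sqrt{2L'}+Ct\log n/\sqrt n .$$
The right side is at most $C\sqrt t$, and $\sigma_j/\hat\sigma_j\le1+C\sqrt{t/n}$. Hence, on the same event,
$$\max_{j\in J}|W_j|\le\sqrt{2b}+\sqrt{2L'}+\epsilon_n,\qquad\epsilon_n=Ct\log n/\sqrt n .$$
Choose $L'$ so that $\sqrt{2L'}=\sqrt{2L}-\epsilon_n$. Then $L-L'\le\epsilon_n\sqrt{2L}\to0$, and so $2Re^{-L'}\to\alpha$.

*Part (ii).* Let $Z'$ be the sample from Theorem 2, and put $T_j'=n^{-1/2}\sum_i\psi_j(Z_i')$. Consider the vector
$$\Psi=|J|^{-1/2}(\psi_j)_{j\in J}\,\mathbf 1\{|J|\ge R\},$$
padded with zeros to length $d$. Its covariance is at most $(C/R)\,\mathrm{Id}$. By Minkowski's inequality, $\|\Psi\|$ has $L^s(P)$ norm at most $Cs$ for all $s\ge2$. It therefore has bounded sub-exponential norm.

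Set $\Psi$ to zero where $\|\Psi\|>C\log n$, center it, rescale by $\sqrt{R/C}$, and apply Theorem 2 with $I\le\ell$. The centering cancels between the two samples. By (1), (6) and Jensen's inequality, the discarded parts contribute at most $C(\ell+1)$ to the expected norm. Cauchy–Schwarz now gives
$$\mathbb E\Big[\frac{\mathbf 1\{|J|\ge R\}}{|J|}\sum_{j\in J}|T_j-T_j'|\Big]\le C\Big\{\sqrt{\frac bR}+\Big(\frac\ell n\Big)^{1/4}\log n+\frac{t\log n}{\sqrt n}\Big\}\to0 .$$

Given $M$, draw $j^*$ uniformly from $J$, independently of both samples. Given $(M,j^*)$, the Berry–Esseen theorem puts the law of $T'_{j^*}$ within $C/\sqrt n$ of $\mathcal N(0,1)$ in Kolmogorov distance. By the last display and Lemma 10,
$$(W_{j^*}-T'_{j^*})\,\mathbf 1\{|J|\ge R\}\to0\quad\text{in probability.}$$
For every $\epsilon>0$ we have
$$|\mathrm{FCR}(M)-\alpha|\le\epsilon+C/\sqrt n+\mathbb P\big[|W_{j^*}-T'_{j^*}|>\epsilon\mid M\big].$$
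Take expectations on $\{|J|\ge R\}$, let $n\to\infty$, and then let $\epsilon\downarrow0$. ∎

## D Proofs for Section 5

### D.1 Proof of Theorem 4

We use random codebooks, as in rate-distortion theory. Fix $\delta\in(0,1)$ with $(1-\delta)/\sqrt{1+\delta^2}>1-\epsilon$, and put $a=(1-\delta)\sqrt{2b}$. Limits are taken as $b\to\infty$, uniformly in $K$, $m$ and $N\ge b^2$. Define
$$G_k=m^{-1/2}\sum_{i\in\mathcal C^{(k)}}(Z_i-\theta),\qquad U_k=G_k/\|G_k\|,\qquad G=K^{-1/2}\sum_kG_k .$$

*A random protocol.* Draw independently:

- standard Gaussian vectors $g_0$ and $c_{k,j}$ in $\mathbb R^N$, for $k\le K$ and $j\le\lfloor e^b\rfloor$;
- standard normal scalars $\gamma_k$;
- a fair sign $\varsigma$.

Put $w_k=a\|G_k\|/\sqrt N+\gamma_k$. Machine $k$ sends the index $M_k$ that minimizes $|c_{k,j}^\top U_k-w_k|$. The central machine sets
$$V=K^{-1/2}\sum_kc_{k,M_k}+\delta g_0,\qquad v=\varsigma V/\|V\| .$$
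For each value of $\theta$ and of the auxiliary variables, this is an allowed protocol. A universal interval therefore has coverage at least $1-\alpha$ after averaging over them.

*The coding error.* Let $\xi_k=c_{k,M_k}^\top U_k-w_k$. By Gaussian concentration, $|w_k|\le(1-\delta/2)\sqrt{2b}$ outside an event of probability $3e^{-\delta^2b/32}$. When this bound holds and $b$ is large, each $c_{k,j}^\top U_k$ lies within $1/b$ of $w_k$ with probability at least $e^{-(1-\delta/2)b}$. There are $\lfloor e^b\rfloor$ independent codewords, so $\mathbb P[|\xi_k|>1/b]$ is exponentially small in $b$. Also $|\xi_k|\le|w_k|+|c_{k,1}^\top U_k|$, which has fourth moment $O(b^2)$. Hence $\mathbb E\xi_k^2\to0$.

Let $g_k$ be the component of $c_{k,M_k}$ orthogonal to $U_k$, plus $\gamma_kU_k$. The choice of $M_k$ does not involve the orthogonal components. Thus, given $(\theta,D)$, the $g_k$ are independent standard Gaussian vectors, and
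$$c_{k,M_k}=g_k+aG_k/\sqrt N+\xi_kU_k .$$
By exchangeability of the codewords, $M$ is uniform and independent of $\theta$, $D$, the $\gamma_k$ and the chosen codewords.

The vectors $\xi_kU_k$ are independent. They have mean zero, because the law of $\xi_k$ given $G_k$ depends only on $\|G_k\|$. Therefore $\mathbb E\|V-V^\circ\|^2=\mathbb E\xi_1^2\to0$, where
$$V^\circ=K^{-1/2}\sum_kg_k+\delta g_0+aG/\sqrt N=\sqrt{1+\delta^2}\,g+aG/\sqrt N .$$
Here $g$ is standard Gaussian and independent of $(\theta,D,M,\varsigma)$. By conditioning on everything except $g_0$, we see that replacing $V$ by $V^\circ$ changes the law of $(\theta,D,M,v)$ by at most $\mathbb E\|V-V^\circ\|/\delta=o(1)$ in total variation.

*An ideal experiment.* Draw $\theta\sim\mathcal N(0,\Lambda\,\mathrm{Id})$. We have $\bar Z=\theta+G/\sqrt n$, and the residuals $Z_i-\bar Z$ are independent of $(\theta,G)$. For large enough $\Lambda$, the law of $(D,G)$ is therefore within $o(1)$ of the product of its marginals.

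Consequently, the law of $(D,M,v,G)$ is within $o(1)$ of an ideal law in which $D$, $M$ and $(G,v)$ are independent, with $v=\varsigma V^\circ/\|V^\circ\|$. Under the ideal law, $(D,M,v)$ is generated by a mixture of protocols that ignore the data.

Work under this law, and let $X=v^\top G$. The map $(G,g,\varsigma)\mapsto(-G,-g,-\varsigma)$ preserves $v$ and reverses $X$. So $X$ is symmetric given $(D,M,v)$. Since $a\to\infty$ and $a^2/N\to0$, we also have $|X|/a\to(1+\delta^2)^{-1/2}$ in probability.

The target is $v^\top\bar Z-X/\sqrt n$, and the interval covers it with probability at least $1-\alpha-o(1)$. By symmetry, the same holds for $v^\top\bar Z+X/\sqrt n$. The half-length is thus at least $|X|/\sqrt n$ with probability at least $1-2\alpha-o(1)$. This proves the claimed bound under the mixture, and hence for some $\theta$ and some protocol that ignores the data. ∎

### D.2 Proof of Proposition 5

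As in the worst-case design of Berk et al. (2013), we make each predictor of interest correlated with many controls. Let $y$, $\zeta_j$ and $w_{jl}$, for $j\le R$ and $l\le h$, be independent standard normal variables. The predictors are the controls $w_{jl}$ and
$$x_j=\zeta_j+h^{-1/2}\sum_lw_{jl}.$$
Their covariance matrix has eigenvalues in $[1/3,3]$, and $\beta_E=0$ for every $E$. Assumption 2 holds.

Machine $k$ sends the signs $\varepsilon_{kjl}$ of
$$G_{kjl}=m^{-1/2}\sum_{i\in\mathcal C^{(k)}}y_iw_{i,jl}.$$
The central machine omits the controls in $O_j=\{l:\sum_k\varepsilon_{kjl}>0\}$, keeps all other predictors, and reports the coefficients of $x_1,\dots,x_R$. Thus $\ell=KRh\log2$ and $d=R(h+1)$, so Assumption 3 holds.

The population residual of $x_j$ on the other selected predictors is $\zeta_j+h^{-1/2}\sum_{l\in O_j}w_{jl}$. With $G_{jl}=K^{-1/2}\sum_kG_{kjl}$, this gives
$$\sqrt{1+|O_j|/h}\;T_j=n^{-1/2}\sum_iy_i\zeta_{i,j}+h^{-1/2}\sum_lG_{jl}\mathbf 1\{l\in O_j\}.$$

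Given the responses, the $G_{kjl}$ are independent $\mathcal N(0,s_k^2)$ variables, where $s_k^2$ is the local average of $y_i^2$. The summands in the last sum are then i.i.d., with second moment at most $P_ny^2$. Let $\bar s$ be the average of the $s_k$. By Khintchine's inequality, the mean of each summand is
$$\bar s\sqrt{\frac2{\pi K}}\;\mathbb E\Big(\sum_k\varepsilon_{kjl}\Big)_+\ge c_1\bar s$$
for a universal constant $c_1>0$.

Since $m\to\infty$, we have $\bar s\to1$ in probability. Chebyshev's inequality now gives $\mathbb P[T_j\ge c_1\sqrt h/2]\to1$, and this probability is the same for every $j$. Lemma 10 transfers the bound to $W_j$, with a smaller constant. Since $h=b/(R\log2)$, the proposition follows. ∎

### D.3 Proof of Proposition 6

Partition $[-2\sqrt b,2\sqrt b]$ into $\lfloor e^b\rfloor-2$ equal cells, and add the two outer half-lines. The bounded cells have width $w\le C\sqrt b\,e^{-b}$. Machine $k$ reports the cell containing $X_k=m^{-1/2}\sum_{i\in\mathcal C^{(k)}}Z_i$.

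Given $M$, the laws of $D$ form an exponential family with natural parameter $\sqrt m\,\theta$ and sufficient statistic $\sum_kX_k$. For every $\theta$, the conditional variance of $X_k$ is at most $w^2$ on a bounded cell and at most one on a half-line. At $\theta=0$, a half-line is reported with probability at most $2e^{-2b}$. Therefore
$$\mathbb E_0\,\mathrm{KL}\big(\mathbb P_0[\cdot\mid M]\,\|\,\mathbb P_\theta[\cdot\mid M]\big)\le\tfrac12n\theta^2(w^2+2e^{-2b})\le Cn\theta^2b\,e^{-2b}.$$

Take $\theta=c_\epsilon e^b/\sqrt{bn}$ with $c_\epsilon$ small. By Pinsker's inequality, the expected total variation distance between the two conditional laws is at most $\epsilon$. Under $\mathbb P_0$, the interval then contains both $0$ and $\theta$ with probability at least $1-2\alpha-\epsilon$. ∎

## E Machines with different distributions

Suppose now that the observations are independent, and that those on machine $k$ have law $P_k$. Assume that $P_k\le\Gamma P$ for all $k$, for some probability law $P$ and constant $\Gamma\ge1$.

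**Theorem 11.** *Suppose that Assumption 1 holds and that $0\le\psi_\tau\le1$. Let $S=\sum_k\sum_{i\in\mathcal C^{(k)}}\{\psi_M(Z_i)-P_k\psi_M\}$. For $\ell,L>0$, put $\ell'=\ell+2\Gamma L$. Then*
$$\mathbb P\Big[S>4\sqrt{\Gamma m\ell'}+4\ell'+2\sqrt{nL},\ \ \iota\le\ell\Big]\le e^{-L}.$$

*Proof.* Define $\kappa$, $\lambda$ and $\eta$ by
$$1/\kappa=4+2\sqrt{\Gamma m/\ell'},\qquad1/\lambda=2\Gamma/\kappa+\sqrt{n/L},\qquad\eta=\lambda/\kappa .$$
Then $\eta\le1/(2\Gamma)$ and $\lambda\le\eta/4$. Put
$$w_k=\Gamma^{-1}dP_k/dP\in[0,1],\qquad\varphi_\tau=\psi_\tau-P\psi_\tau,\qquad u_{k,\tau}=\lambda(\psi_\tau-P_k\psi_\tau).$$
In Lemma 8, take $\nu_{k,\tau}=(1+u_{k,\tau})P_k$ and
$$\mu_0=(1-\Gamma\eta)\delta_\varnothing+\Gamma\eta P,\qquad\mu_\tau=(1-\Gamma\eta)\delta_\varnothing+\Gamma(\eta+2\lambda\varphi_\tau)P,$$
$$T_{k,\varnothing}=P_k,\qquad T_{k,z}=\{1-w_k(z)/2\}P_k+\{w_k(z)/2\}\delta_z .$$

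By concavity, $\log(1+ws)\ge w\log(1+s)$ for $w\in[0,1]$ and $s>-1$. So, when $P_kg=1$,
$$\int\log(T_{k,\omega}g)\,d\mu_\tau\ge\int(\eta+2\lambda\varphi_\tau)\log\frac{1+g}2\,dP_k .$$
The weight $\eta+2\lambda\varphi_\tau$ differs from $2u_{k,\tau}$ by a constant. It lies in $[\eta/2,3\eta/2]$, whereas $4\eta q(1+u_{k,\tau})\ge7\eta/4$. Lemma 7, applied to $P_k$, therefore gives (3).

Bounding the Kullback–Leibler divergence by the chi-square divergence gives $\mathrm{KL}(\mu_\tau\|\mu_0)\le4\Gamma\lambda\kappa$. Lemma 8 now yields
$$\mathbb E\Big[e^{-\eta\iota}\prod_k\prod_{i\in\mathcal C^{(k)}}\{1+u_{k,M}(Z_i)\}\Big]\le e^{4\Gamma m\lambda\kappa}.$$
Use $\log(1+s)\ge s-s^2$ for $|s|\le1/2$, followed by Markov's inequality. Outside an event of probability $e^{-L}$, the condition $\iota\le\ell$ implies
$$S\le\frac\ell\kappa+4\Gamma m\kappa+\frac L\lambda+n\lambda\le4\sqrt{\Gamma m\ell'}+4\ell'+2\sqrt{nL}.\qquad∎$$
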